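# A KRONECKER LIMIT FORMULA FOR HYPERBOLIC FILLINGS OF ALGEBRAIC CURVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin's formula, interpreted holographically by Manin and Marcolli, expresses the Green function of two degree zero divisors on a Riemann surface through geodesics in a Schottky handlebody whose limit set has dimension less than one. We remove the restrictions on both the degree and the dimension. In every convex cocompact hyperbolic 3-manifold bounded by a surface of genus at least two, the zeta regularized total length of the geodesics joining two boundary points is twice a Green function, plus an explicit constant containing the renormalized volume. Together with the lengths of geodesic loops, it gives the Arakelov Green function and the Arakelov metric. At a finite place, the same expression gives Zhang's admissible pairing.

## §0. Introduction

**0.1. Green's functions from geodesics.** Let $X$ be a compact Riemann surface of genus $p$, uniformized by a Schottky group $\Gamma$. In [Man], the handlebody $\Gamma\backslash\mathbf H^3$ serves as a model of the fiber of an arithmetic surface at infinity, and local intersection indices are computed from its geodesics. In [ManMar] this computation is read as an exact correspondence between bulk and boundary.

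For $p\ge2$ the main formula, (1.20) of [ManMar], has three limitations. Its series are known to converge only when the limit set has Hausdorff dimension $a(\Gamma)<1$. It applies only to divisors of degree zero, whereas in genus zero and one the Green function of a single point is obtained. Finally, it contains a correction term which requires inverting the real part of a period matrix. The formula of this paper has none of these limitations.

**0.2. Regularized lengths.** Let $M$ be any convex cocompact hyperbolic 3-manifold with conformal boundary $X$, and let $p\ge2$. Choose horospheres at two points $x,y\in X$. Each geodesic from $x$ to $y$ then has a finite length $\ell$, measured between the horospheres. Put

$$L(x,y)=-\frac{d}{ds}\Big|_{s=0}\ \sum_{\text{geodesics from }x\text{ to }y}e^{-s\ell},$$

where the series is continued analytically in $s$. Define $L(x)$ in the same way from the geodesics which leave $x$ and return to it. Our main result (Theorems 1.4.1 and 1.4.2) includes the identity

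$$L(x,y)-\frac{L(x)+L(y)}{2p}=2\,g_{\rm Ar}(x,y)+\frac1p-\frac{V(h_{\rm Ar})}{\pi p(p-1)}.\tag{0.1}$$

Here $g_{\rm Ar}$ is the Arakelov Green function, and $V(h_{\rm Ar})$ is the renormalized volume of $M$ for the Arakelov metric. The left hand side is independent of the horospheres. The Arakelov metric and the constant in (0.1) can also be read off from the lengths.

Proposition 1.7.1 gives a degree zero formula for manifolds with several boundary components. In §2 we evaluate the left hand side of (0.1) for any semistable curve over a non-archimedean field.

**0.3. Earlier work.** Heydarpour [He] obtained partial extensions of Manin's degree zero formula to other Kleinian groups, by reduction to the Schottky case. The theta function formulas for $g_{\rm Ar}$ (cf. [Fa]) do not involve a bulk space.

Up to an elementary factor, our series is the kernel of the scattering operator, and its meromorphic continuation is known ([MaMe], [Pe]). Near $s=2$, Graham and Zworski [GZ] recovered the boundary Laplacian and curvature from this operator. Chang, Qing and Yang [CQY], following [FG], recovered the renormalized volume. The functional equation $s\leftrightarrow2-s$ therefore suggests looking for a Green function at $s=0$. Our proof works directly at that point, and uses Green's identity in the manner of [FG] and [CQY].

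The value $1/\chi$ of a Poincaré series at zero was found by Dang and Rivière [DR] for closed surfaces, by Anantharaman [An] for graphs, and by Dang and Mehmeti [DM] for non-archimedean Schottky groups. Our subject is the next Taylor coefficient.

At finite places, the degree zero theory for Mumford curves goes back to [ManD]. Recently, [HJ] identified the local height on the Tate curve with a boundary two-point function, and [DHHJS] did so for degree zero divisors on semistable curves. The formula of §2 holds in all degrees and uses only lengths of geodesics.

## §1. Fillings at arithmetic infinity

We first fix the boundary and bulk notation and treat genus zero and one. We then state and prove the general formula.

**1.1. Green's functions.** Let $X$ be a compact connected Riemann surface of genus $p$, and put $\chi=1-p$. A smooth conformal metric $h$ has area form $dA$, distance $d_h$, Laplacian $\Delta_h\le0$ and curvature $K$, with $\int_XK\,dA=4\pi\chi$.

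For a smooth real 2-form $\mu$ of mass one, the symmetric function $g_\mu$ is defined by

$$\Delta_h\,g_\mu(\cdot,y)\,dA=2\pi(\delta_y-\mu),\qquad\int_Xg_\mu(\cdot,y)\,\mu=0.$$

This is the normalization of [ManMar]. Its biadditive extension $g(A,B)$ to disjoint divisors of degree zero does not depend on $\mu$. For $p\ne1$ we put $\mu_h=K\,dA/4\pi\chi$.

Let $p\ge2$, and let $\omega_1,\dots,\omega_p$ be an orthonormal basis of holomorphic differentials. The function $g_{\rm Ar}$ corresponds to $\mu_{\rm Ar}=\frac{i}{2p}\sum\omega_k\wedge\bar\omega_k$. The Arakelov metric $h_{\rm Ar}$ is defined by the condition

$$g_{\rm Ar}(x,y)-\log d_{h_{\rm Ar}}(x,y)\to0\quad\text{as }x\to y.$$

Arakelov proved that $\mu_{h_{\rm Ar}}=\mu_{\rm Ar}$ ([Ar], [Fa]).

**1.2. Bulk geometry.** Let $\Gamma\subset PSL(2,\mathbf C)$ be discrete and torsion free, with domain of discontinuity $\Omega$. We call $M=\Gamma\backslash\mathbf H^3$ a *filling* of $X$ if $\bar M=\Gamma\backslash(\mathbf H^3\cup\Omega)$ is compact and $\Gamma\backslash\Omega=X$. Every Schottky uniformization gives a filling. We use upper half-space coordinates $(z,t)$.

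Write the lift of $h$ to $\Omega$ as $e^{2\phi}|dz|^2$, and attach to $x\in\Omega$ the horosphere of Euclidean diameter $e^{-\phi(x)}$. The signed distance between the horospheres at $x$ and $y$ is

$$\ell_h(x,y)=\log|x-y|^2+\phi(x)+\phi(y).$$

It does not depend on the projective coordinate. For distinct points of $X$, denoted by the same letters as their lifts, put

$$Z(s;x,y)=\sum_{\gamma\in\Gamma}e^{-s\ell_h(\gamma x,y)},\qquad Z(s;y)=\sum_{\gamma\ne1}e^{-s\ell_h(\gamma y,y)}.\tag{1.1}$$

These are sums over the oriented geodesics of $M$ with the given ends. They converge for $\operatorname{Re}s>2$ and continue meromorphically (see 1.5). We denote by $-L(x,y)$ and $-L(y)$ the coefficients of $s$ in their Laurent expansions at zero. For $\hat h=e^{2\sigma}h$ we have

$$\hat Z(s;x,y)=e^{-s(\sigma(x)+\sigma(y))}Z(s;x,y),\qquad\hat Z(s;y)=e^{-2s\sigma(y)}Z(s;y).\tag{1.2}$$

The metric $h$ also determines a collar of $X$ in $\bar M$, with a defining function $\rho$, in which the hyperbolic metric is $\rho^{-2}(d\rho^2+h_v)$ with $v=\rho^2$ ([Gr], [KrS]). Here $h_v$ is smooth in $v$, $h_0=h$, and the area form of $h_v$ is $J\,dA$ with

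$$J=1-\tfrac12Kv+O(v^2).$$

At the boundary $\rho/t\to e^\phi$. Over an open set where $h=|dz|^2$, we have $\rho=t$ and $h_v=|dz|^2$ for small $t$. Extend $\rho$ to a smooth positive function on $M$. The renormalized volume $V(h)$ of [Kr] and [Gr] is defined by

$$\operatorname{Vol}\{\rho\ge\epsilon\}=\frac{\operatorname{Area}(h)}{2\epsilon^2}+2\pi\chi\log\epsilon+V(h)+o(1).\tag{1.3}$$

The following rules are standard. We derive them in order to fix the constants.

**1.2.1. Lemma.** *Let $p\neq1$, $\hat h=e^{2\sigma}h$, and $S=\int_X(|d\sigma|^2+2K\sigma)\,dA$. Then*

$$V(\hat h)=V(h)-\frac S4,\qquad g_{\mu_{\hat h}}(x,y)=g_{\mu_h}(x,y)+\frac{\sigma(x)+\sigma(y)}{2\chi}-\frac S{8\pi\chi^2}.$$

*Proof.* Write $\hat\rho=e^\omega\rho$. The condition $|d\log\hat\rho|=1$ gives $\omega=\sigma-\frac14\rho^2|d\sigma|^2+O(\rho^3)$. Thus $\{\hat\rho=\epsilon\}$ is a graph $\rho=r(x)$ with

$$r^{-2}=\epsilon^{-2}e^{2\sigma}-\tfrac12|d\sigma|^2+o(1),\qquad\log r=\log\epsilon-\sigma+o(1).$$

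It encloses the volume $\int_X(\frac12r^{-2}+\frac12K\log r)\,dA+V(h)+o(1)$. This proves the first formula.

Next, $\mu_{\hat h}=\mu_h-\Delta_h\sigma\,dA/4\pi\chi$, so the right hand side of the second formula satisfies the required Laplace equation. Its integral in $x$ against $\mu_{\hat h}$ vanishes, because

$$\int g_{\mu_h}(\cdot,y)\,\mu_{\hat h}=\frac1{2\chi}\Big(\int\sigma\mu_h-\sigma(y)\Big),\qquad\int\sigma\,(\mu_h+\mu_{\hat h})=\frac S{4\pi\chi}.\qquad\square$$

**1.3. Genus zero and one.** Let $\Gamma$ be trivial and $h$ the metric of the unit sphere in $\mathbf R^3$. There is one geodesic from $x$ to $y$, and $L(x,y)=2\log\|x-y\|$. We have $g_{\mu_h}=\frac12+\log\frac12\|x-y\|$, which is (1.4) of [ManMar]. Also $\rho=2e^{-r}$, where $r$ is the distance from the center of the ball, so $V(h)=-2\pi\log2$. Hence

$$L(x,y)=2g_{\mu_h}(x,y)-V(h)/\pi-1.$$

Now let $\Gamma=q^{\mathbf Z}$, $h=|dz/z|^2$, $|q|<|x|\le1$ and $x\ne1$. Put $l=-\log|q|$ and $u=\log|x|/\log|q|$. The lengths of the geodesics from $x$ to $1$ are

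$$(n+u)l+2\log|1-q^nx|\quad(n\ge0),\qquad(n-u)l+2\log|1-q^n/x|\quad(n\ge1).$$

If the logarithms are omitted, the series (1.1) sums to

$$\frac{\cosh(sl(u-\frac12))}{\sinh(sl/2)}=\frac2{sl}+sl\,B_2(u)+O(s^3).$$

Restoring them adds a series which is holomorphic for $\operatorname{Re}s>-1$ and can be differentiated term by term. Therefore

$$\tfrac12L(x,1)=-\tfrac l2B_2(u)+\sum_{n\ge0}\log|1-q^nx|+\sum_{n\ge1}\log|1-q^n/x|.$$

This is the Arakelov Green function, in the form (1.10)–(1.11) of [ManMar]. Thus the Bernoulli polynomial in that formula is produced by the regularization.

**1.4. Genus $\ge2$.** We now state the general result.

**1.4.1. Theorem.** *Let $M$ be any filling of a surface $X$ of genus $p\ge2$, and let $h$ be any conformal metric on $X$.*

*(a) The series (1.1) continue meromorphically to $\mathbf C$ and are holomorphic at zero, with $Z(0;x,y)=1/\chi$ and $Z(0;y)=p/\chi$.*

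*(b) We have*

$$L(x,y)=2g_{\mu_h}(x,y)-\frac{V(h)}{\pi\chi^2}-\frac1\chi.\tag{1.4}$$

*(c) We have $L(y)=\lim_{x\to y}\big(L(x,y)-2\log d_h(x,y)\big)$.*

The proof occupies 1.5 and 1.6. We first deduce the formula announced in the introduction. Put

$$\mathcal L(x,y)=L(x,y)-\frac{L(x)+L(y)}{2p},\qquad\kappa=\frac1p-\frac{V(h_{\rm Ar})}{\pi p(p-1)}.$$

**1.4.2. Theorem.** *Under the same assumptions,*

$$\mathcal L(x,y)=2g_{\rm Ar}(x,y)+\kappa,\qquad h_{\rm Ar}=\exp\Big(\frac{p-1}p\,L(x)-\kappa\Big)\,h.\tag{1.5}$$

*Proof.* By (1.2) and 1.4.1(a), replacing $h$ by $e^{2\sigma}h$ adds $(\sigma(x)+\sigma(y))/\chi$ to $L(x,y)$ and $2p\sigma(x)/\chi$ to $L(x)$. Hence $\mathcal L$ and $\exp(\frac{p-1}pL(x))\,h$ are independent of $h$, and we may take $h=h_{\rm Ar}$.

Put $C=V(h_{\rm Ar})/\pi\chi^2+1/\chi$. Parts (b) and (c) give $L(x,y)=2g_{\rm Ar}(x,y)-C$ and $L(x)=-C$. Since $\chi C/p=\kappa$, both formulas follow. $\square$

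The lengths determine every term of (1.5). Indeed, $\mu_{\rm Ar}$ is the normalized curvature form of $\exp(\frac{p-1}pL(x))\,h$, and then $\kappa=\int_X\mathcal L(\cdot,y)\,\mu_{\rm Ar}$.

**1.5. Continuation of the series.** In this subsection $X$ may be disconnected. Let $\mathcal E$ be the Fréchet space of smooth functions on $M$ which, in the collar, are smooth functions of $(v,x)$ up to $v=0$. Put

$$Q(s)=\rho^{-s-2}\big(\Delta_M-s(s-2)\big)\rho^s.$$

In the collar,

$$\Delta_M=(\rho\partial_\rho)^2+(\rho\partial_\rho\log J-2)\,\rho\partial_\rho+\rho^2\Delta_{h_v},$$

and therefore

$$Q(s)=4v\partial_v^2+4s\partial_v+2(\partial_v\log J)(2v\partial_v+s)+\Delta_{h_v}.$$

So $Q(s)$ preserves $\mathcal E$, and on the boundary

$$Q(s)u|_X=\Delta_hu-sKu+4s\,\partial_vu.\tag{1.6}$$

We use one result from scattering theory, Vasy's form [Va] of the Mazzeo–Melrose theorem.

**1.5.1. Proposition** ([Zw], Theorems 2 and 3). *For every entire family $f(s)$ in $\mathcal E$, there is a meromorphic family $w(s)$ in $\mathcal E$, $s\in\mathbf C$, with $Q(s)w(s)=f(s)$.*

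In [Zw] the operator is extended across $v=0$. It has a meromorphic inverse on the Sobolev space of order $m$ for $\operatorname{Re}s>\frac12-m$. The statement above follows by extending $f$, solving and restricting, since $m$ is arbitrary.

Fix $y\in X$ and lift it to $z=0$. Call $h$ *adapted to $y$* if $h=|dz|^2$ near this lift. Such metrics exist, and we now assume that $h$ is one.

Put $N=t^2+|z|^2$. Let $\psi$ be a smooth function of $N$, equal to $1$ near $N=0$, and supported in a small half-ball which embeds in the collar and on which $\rho=t$. The Poisson kernel $(t/N)^s$ is an eigenfunction of the Laplacian with eigenvalue $s(s-2)$. Hence $Q(s)(\psi N^{-s})$ vanishes near $y$, and is an entire family in $\mathcal E$. By 1.5.1 there is a meromorphic family $w(s)$ in $\mathcal E$ such that

$$e(s):=\psi N^{-s}+w(s)\quad\text{satisfies}\quad Q(s)e(s)=0\ \text{ on }\bar M\setminus\{y\}.$$

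**1.5.2. Lemma.** *For $x\in X\setminus\{y\}$ we have $Z(s;x,y)=e(s)(x)$. Moreover, $Z(s;y)=w(s)(y)$.*

*Proof.* Let $s>2$ be real and not a pole of $w$. Consider $E=\sum_\gamma(t/N)^s\circ\gamma^{-1}$. In the ball model, its terms are a fixed constant times

$$|\gamma'(y)|^s\,(1-|\xi|^2)^s\,|\xi-\gamma y|^{-2s}.$$

We have $\sum|\gamma'(y)|^2<\infty$, since the translates of a small disc around $y$ are disjoint. On a compact subset of $\mathbf H^3\cup\Omega$, the distances $|\xi-\gamma y|$ are bounded below for all but finitely many $\gamma$. Consequently $E$ converges, and $\rho^{-s}E-\psi N^{-s}$ extends continuously to $\bar M$. Since $\rho/t\to e^\phi$, the boundary value of $\rho^{-s}E$ at $x\neq y$ is $Z(s;x,y)$, and that of $\rho^{-s}E-\psi N^{-s}$ at $y$ is $Z(s;y)$.

The difference $U=E-\rho^se(s)$ is $O(\rho^s)$ and satisfies $\Delta_MU=s(s-2)U$, with $s(s-2)>0$. By the maximum principle, $U=0$. The identity theorem in $s$ completes the proof. $\square$

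With (1.2), this gives the meromorphic continuation for every $h$.

Write $e(s)=\sum e_js^j$ and $w(s)=\sum w_js^j$ near $s=0$. Then $e_j\in\mathcal E$ for $j\le0$, and near $y$

$$e_0=w_0+1,\qquad e_1=w_1-\log N,\qquad e_2=w_2+\tfrac12\log^2N.\tag{1.7}$$

By (1.6), on $X\setminus\{y\}$ we have

$$\Delta_he_j=Ke_{j-1}-4\,\partial_ve_{j-1}.\tag{1.8}$$

**1.5.3. Lemma.** *Let $u\in\mathcal E$ and $Q(0)u=0$. Then $u$ is locally constant on $X$. If it takes the same value on all components of $X$, it is constant on $\bar M$.*

*Proof.* By (1.6), $u|_X$ is harmonic on a closed surface. The function $u$ is also harmonic on $M$ and continuous on the compact space $\bar M$, so the maximum principle applies. $\square$

**1.6. Proof of Theorem 1.4.1.** We take $h$ adapted to $y$ until the last step.

*(i) There is no pole.* Suppose that the first nonzero coefficient is $e_m$, with $m<0$. Then $Q(0)e_m=0$, so $e_m$ is a constant $c\ne0$ by 1.5.3. By (1.8), the smooth function $e_{m+1}|_X$ satisfies $\Delta_he_{m+1}=cK$. Integration over $X$ gives $4\pi\chi c=0$, a contradiction.

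*(ii) The first two coefficients.* It follows that $Q(0)e_0=0$, so $e_0$ is a constant $c$. By (1.7), $e_1|_X$ has the singularity $-2\log|z|$ at $y$. Thus (1.8) becomes the equality of currents

$$\Delta_he_1\,dA=cK\,dA-4\pi\delta_y.$$

Integration gives $c=1/\chi$, and then

$$e_1|_X=-2g_{\mu_h}(\cdot,y)+C,\qquad C=\int_Xe_1\,\mu_h.\tag{1.9}$$

Together with 1.5.2 and (1.7), this proves (a). It also proves (c), because $L(x,y)=-e_1(x)$ and $L(y)=-w_1(y)$.

*(iii) The constant.* It remains to find $C$. We compute in two ways the integral

$$I(\epsilon)=\int_X(J\,\partial_ve_1)|_{v=\epsilon^2}\,dA.$$

The coefficient of $s$ in $\rho^se(s)$ is $E_1=c\log\rho+e_1$. The eigenvalue equation gives $\Delta_ME_1=-2c$. Apply Green's identity on $\{\rho\ge\epsilon\}$, whose outer normal is $-\rho\partial_\rho$ and whose boundary area form is $\epsilon^{-2}J\,dA$. We obtain

$$2c\operatorname{Vol}\{\rho\ge\epsilon\}=\frac c{\epsilon^2}\int_XJ\,dA+2I(\epsilon)=\frac{c\operatorname{Area}(h)}{\epsilon^2}-2\pi+2I(\epsilon)+o(1).$$

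Comparison with (1.3) gives

$$I(\epsilon)=2\pi\log\epsilon+V(h)/\chi+\pi+o(1).\tag{1.10}$$

For the second computation, let $D=\{|z|<r\}\subset X$ be a small disc. On it $J=1$, $K=0$, and $\partial_ve_1=\partial_vw_1-(v+|z|^2)^{-1}$. Its contribution to $I(\epsilon)$ is

$$-\pi\log(1+r^2/\epsilon^2)+O(r^2)=2\pi\log\epsilon-2\pi\log r+O(r^2)+o(1),$$

where $O(r^2)$ is uniform in $\epsilon$.

On $X\setminus D$ we can let $\epsilon\to0$ under the integral. By (1.8) with $j=2$, the limit is

$$\frac14\int_{X\setminus D}(Ke_1-\Delta_he_2)\,dA=\pi\chi C+\frac14\oint_{|z|=r}\frac{\partial e_2}{\partial|z|}\,|dz|=\pi\chi C+2\pi\log r+O(r).$$

The last equality uses $e_2|_X=w_2+2\log^2|z|$ near $y$. Adding the two contributions and letting $r\to0$, we find

$$I(\epsilon)=2\pi\log\epsilon+\pi\chi C+o(1).$$

Comparison with (1.10) gives $C=V(h)/\pi\chi^2+1/\chi$. By (1.9), this is (b).

*(iv) Arbitrary metrics.* Replace $h$ by $e^{2\sigma}h$. Statement (a) is preserved by (1.2). Both sides of (1.4) increase by $(\sigma(x)+\sigma(y))/\chi$: the left by (1.2), and the right by Lemma 1.2.1, in which the two terms containing $S$ cancel. Both sides of (c) increase by $2\sigma(y)(1/\chi-1)$. Since every conformal metric arises in this way from one adapted to $y$, the theorem follows. $\square$

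**1.7. Several boundary components.** Now let the conformal boundary of $M$ be $X_1\sqcup\dots\sqcup X_k$, with no restriction on the genera. Step (i) above used connectedness, and we replace it by an elimination. Choose $2k+2$ distinct points, with $x_0,y_0\in X_1$ and $x_j,y_j\in X_j$ for $1\le j\le k$. For $n=0,1$ put

$$D_n(s)=\det\big(Z(s;x_i,y_j)\big)_{n\le i,j\le k}.$$

**1.7.1. Proposition.** *The function $D_1$ is not identically zero, and*

$$D_0(s)/D_1(s)=-2s\,g\big((x_0)-(x_1),(y_0)-(y_1)\big)+O(s^2),$$

*where $g$ is the Green pairing of $X_1$.*

*Proof.* By (1.2) we may take $h$ adapted to all the $y_j$. Let $e^{(j)}(s)$ be the family of 1.5 associated with $y_j$. Consider any nonzero solution, in meromorphic germs at zero, of the $k$ equations

$$\sum_{j=0}^k\lambda_j(s)\,Z(s;x_i,y_j)=0,\qquad1\le i\le k.$$

Such a solution exists, since there are $k+1$ unknowns. Multiply it by a power of $s$ so that the $\lambda_j$ are holomorphic and do not all vanish at zero.

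Put $u(s)=\sum_j\lambda_j(s)e^{(j)}(s)=\sum_mu_ms^m$. Every $u_m$ vanishes at $x_1,\dots,x_k$, and $u_m\in\mathcal E$ for $m\le0$. By 1.5.3 and induction, $u_m=0$ for $m\le0$. Then (1.6) and (1.7) give, on the boundary,

$$\Delta_hu_1\,dA=-4\pi\sum_j\lambda_j(0)\,\delta_{y_j}.$$

Integrating over each component, we find $\lambda_j(0)=0$ for $j\ge2$, and $\lambda_1(0)=-\lambda_0(0)\ne0$.

In particular, no nonzero solution has $\lambda_0\equiv0$, so $D_1\not\equiv0$. Normalize $\lambda_0\equiv1$. Cramer's rule gives $u(s)(x_0)=D_0(s)/D_1(s)$. Finally, the Laplace equation for $u_1$ and the condition $u_1(x_1)=0$ give the asserted value of $u_1(x_0)$. $\square$

**1.8. Discussion.** (i) For $A=(a)-(b)$ and $B=(c)-(d)$, formula (1.4) gives

$$g(A,B)=\tfrac12\big(L(a,c)+L(b,d)-L(a,d)-L(b,c)\big)$$

in every filling. If one differentiates (1.1) term by term instead, the right hand side becomes $\sum_\gamma\log|\langle a,b,\gamma c,\gamma d\rangle|$, the first sum in Manin's formula. So when $a(\Gamma)<1$, his period correction is exactly the error made by interchanging the summation with the analytic continuation. Our sums are regularized, and we make no claim that they converge absolutely.

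(ii) In 1.6 of [ManMar] the authors ask for the geometric meaning of Krasnov's regularized volume. Integrating (1.4) gives one answer: for every $y\in X$,

$$V(h)=-\pi\chi-\pi\chi^2\int_XL(x,y)\,\mu_h(x).$$

Thus the volume is computed exactly from the lengths of the geodesics which end at one boundary point.

## §2. Fillings at finite places

In this section we repeat the construction on a graph. No assumption of maximal degeneration is needed.

**2.1. Reduction graphs.** Let $F$ be a complete discretely valued field, and $X/F$ a smooth projective curve of genus $p\ge2$ with split semistable reduction. Let $G$ be the dual graph of the special fiber of its minimal regular model, with edges of length one and total length $|G|$.

A vertex $a$ has a valence $n(a)$, and the corresponding component has a geometric genus $q(a)$. The divisor

$$K_G=\sum_a\big(n(a)-2+2q(a)\big)\,\delta_a$$

has degree $2p-2$. Put $\nu=K_G/(2p-2)$.

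For a piecewise smooth function $f$ on a metric graph, let $\Delta f$ be the measure $f''du$, plus a mass at each point equal to the sum of the outgoing slopes there. For a measure $\lambda$ of mass one, define $j_\lambda$ by $\Delta j_\lambda(\cdot,b)=\lambda-\delta_b$ and $\int j_\lambda(\cdot,b)\,\lambda=0$. In terms of the effective resistance $r$, extended bilinearly to measures,

$$-2j_\lambda(a,b)=r(a,b)-r(a,\lambda)-r(b,\lambda)+r(\lambda,\lambda).\tag{2.1}$$

Zhang's admissible measure is the unique $\mu$ of mass one for which $j_\mu(K_G,u)+j_\mu(u,u)$ is independent of $u\in G$ ([Zh1], Theorem 3.2). His invariant $\varepsilon$ is $\varepsilon(G)=r(K_G,\mu)$; see [Zh2].

Let $x,y\in X(F)$ be distinct points, reducing to the components $a,b$. Let $i(x,y)$ be the intersection number of their sections. The admissible pairing

$$(x,y)_{\rm ad}=i(x,y)+j_\mu(a,b)$$

plays at this place the role of $-g_{\rm Ar}(x,y)$.

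**2.2. The bulk graph.** Fix $\eta>0$ and attach $q(a)$ loops of length $\eta$ at every vertex $a$, a device familiar from [AC]. The resulting graph $G_\eta$ has first Betti number $p$ and total length $|G_\eta|=|G|+\eta\sum q(a)$.

For each $x\in X(F)$, attach a half-line at the corresponding vertex, so that the half-lines of $x$ and $y$ share an initial segment of length $i(x,y)$. For a Mumford curve no loops are added, and we obtain the part of the quotient of the Bruhat–Tits tree spanned by $G$ and the rational points.

Measure a geodesic between two ends by cutting it at distance $T\gg0$ from $G$ and subtracting $2T$. Geodesics from $x$ to $y$ correspond to reduced paths in $G_\eta$ from $a$ to $b$. A nontrivial path keeps its length, and the trivial path, which occurs when $a=b$, gives the length $-2i(x,y)$. Let $P(s;a,b)$ be the sum of $e^{-s\,\mathrm{length}}$ over the reduced paths from $a$ to $b$. Then the analogs of (1.1) are

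$$Z(s;x,y)=P(s;a,b)+e^{2s\,i(x,y)}-1,\qquad Z(s;x)=P(s;a,a)-1.\tag{2.2}$$

Define $L$ and $\mathcal L$ as in §1.

**2.2.1. Theorem.** *The series (2.2) continue meromorphically to $\mathbf C$ and are holomorphic at zero. We have*

$$\mathcal L(x,y)=-2\,(x,y)_{\rm ad}+\frac{|G_\eta|+\varepsilon(G)}{2p(p-1)}.\tag{2.3}$$

*Proof.* For $u\in G_\eta$ put $f(u)=P(s;u,b)$. This is the sum of $e^{-s\,d(\tilde u,\tilde b)}$ over the lifts $\tilde b$ of $b$ to the universal covering tree, and it converges for large $\operatorname{Re}s$.

Each term satisfies $f''=s^2f$ on the edges. At a vertex of valence $n$ other than $\tilde b$, its outgoing slopes add up to $-s(n-2)$ times its value. At $\tilde b$ they add up to $-sn$. The valence of $a$ in $G_\eta$ is $n(a)+2q(a)$, so

$$\Delta f=s^2f\,du-sf\,K_G-2s\,\delta_b.\tag{2.4}$$

On each edge, $f$ is determined by its values at the ends. So (2.4) is equivalent to the finite linear system

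$$\sum_{a\to a'}\frac{f(a)\cosh sl-f(a')}{2\sinh sl}-\frac{K_G(a)}2f(a)=\begin{cases}1,&a=b,\\0,&a\ne b.\end{cases}$$

The sum runs over the oriented edges of $G_\eta$ leaving $a$, and $l$ is the length of the edge. The matrix of this system is meromorphic and tends to the identity as $s\to+\infty$. Hence $f$ is meromorphic in $s$.

Write $f=\sum f_ms^m$ near zero. By (2.4),

$$\Delta f_m=f_{m-2}\,du-f_{m-1}K_G\quad(m\ne1),\qquad\Delta f_1=f_{-1}\,du-f_0K_G-2\delta_b.$$

Each of these measures has total mass zero. If the first nonzero coefficient were $f_m$ with $m<0$, it would be harmonic, hence constant, and $\Delta f_{m+1}=-f_mK_G$ would have nonzero mass. So there is no pole, and $f_0$ is constant.

The equation for $f_1$ gives $f_0=1/\chi$ and $f_1=2j_\nu(\cdot,b)+C$. The equation for $f_2$ gives $|G_\eta|/\chi=(2p-2)C$. Therefore

$$P(s;a,b)=\frac1\chi+s\Big(2j_\nu(a,b)-\frac{|G_\eta|}{2\chi^2}\Big)+O(s^2).$$

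The added loops do not change resistances between points of $G$. So (2.1) and (2.2) give

$$\mathcal L(x,y)+2i(x,y)-\frac{|G_\eta|}{2p(p-1)}=r(a,b)-\frac{p-1}p\big(r(a,\nu)+r(b,\nu)-r(\nu,\nu)\big).\tag{2.5}$$

By (2.1), the defining property of $\mu$ says that

$$\theta=r(u,\mu)-\frac{p-1}p\,r(u,\nu)$$

is independent of $u\in G$. Integrate this once against $\mu$ and once against $\nu$, and add the results:

$$2\theta+\frac{p-1}p\,r(\nu,\nu)=r(\mu,\mu)+\frac1p\,r(\mu,\nu).$$

The right hand side of (2.5) is therefore

$$r(a,b)-r(a,\mu)-r(b,\mu)+r(\mu,\mu)+\frac1p\,r(\mu,\nu)=-2j_\mu(a,b)+\frac{\varepsilon(G)}{2p(p-1)}.$$

This proves (2.3). $\square$

**2.3. Discussion.** By (0.1) and (2.3), one expression in geodesic lengths computes the local Arakelov–Zhang pairing, with an explicit additive constant, at the archimedean places and at all places of split semistable reduction.

As $\eta\to0$, the two constants match the archimedean quantity $2(p-1)-\frac2\pi V(h_{\rm Ar})$ with the graph invariant $|G|+\varepsilon(G)$. By de Jong [dJ], the latter governs the leading growth of the Faltings delta invariant in a semistable degeneration. In this sense, $|G|+\varepsilon(G)$ plays the role of the renormalized volume at a finite place.
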